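\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sd}{\mathsf S_d}
\newcommand{\M}{\mathcal M}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nrm}[2]{\|#1\|_{\mathrm L^{#2}(\R^d)}}

\title[Sobolev and Hardy-Littlewood-Sobolev deficits]{Sobolev and Hardy-Littlewood-Sobolev deficits:\\ optimal dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In dimension $d\ge3$, the deficit in Sobolev's inequality controls the deficit in the dual Hardy-Littlewood-Sobolev inequality. The optimal ratio of the two deficits is known to lie in $[d/(d+4),1)$. We prove that it is achieved, that it is larger than $2^{-2/d}$, and that it is at most $1-1/(50\,(d+3))$. Its distance to $1$ is therefore exactly of order $1/d$, and it is not given by the linearized problem. A consequence is the Bianchi-Egnell inequality with the constant $1/(50\,(d+3))$. In dimension $d=2$, for Onofri's inequality and the logarithmic Hardy-Littlewood-Sobolev inequality, we show that the optimal ratio is $1$.
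\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

The Sobolev and Hardy-Littlewood-Sobolev inequalities are exchanged by Legendre's transform, see \cite{Lieb}. Using a fast diffusion flow, J.~Dolbeault found in \cite{D} that the second one also provides a remainder term for the first one. This paper is concerned with the best constant in front of that remainder term.

\medskip Let $d\ge3$, $2^*=\frac{2d}{d-2}$ and $q=\frac{d+2}{d-2}$. For a real valued function we write $w^q:=|w|^{q-1}w$. On $\mathcal D^{1,2}(\R^d)$, consider the two \emph{deficits}
\[
\mathsf F[w]:=\Sd\,\nrm{\nabla w}2^2-\nrm w{2^*}^2\,,\qquad
\mathsf G[w]:=\Sd\,\nrm{w^q}{\frac{2d}{d+2}}^2-\int_{\R^d}w^q\,(-\Delta)^{-1}w^q\,dx\,,
\]
where $\Sd$ is the optimal constant in Sobolev's inequality. By \cite{Aubin,Talenti,Lieb}, both are nonnegative and vanish exactly on the set $\M$ of the Aubin-Talenti functions $c\,(a+|x-b|^2)^{-(d-2)/2}$, with $a>0$, $b\in\R^d$, $c\in\R$. We denote by $\mathcal C_d$ the smallest constant such that
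\begin{equation}\label{Main}
\mathsf G[w]\le\mathcal C_d\,\nrm w{2^*}^{\frac8{d-2}}\,\mathsf F[w]\quad\forall\,w\in\mathcal D^{1,2}(\R^d)\,.
\end{equation}
This is the inequality of \cite[Theorem~1.2]{D}, with the factor $\Sd$ in $\mathsf F$ placed as in \cite{DJ}. It was obtained in \cite{D} for $d\ge5$, with the constant $(1+\frac2d)\,(1-e^{-d/2})\,\Sd$. J.~Dolbeault and G.~Jankowiak \cite{DJ} then noticed that
\begin{equation}\label{SquareRd}
\Sd\,\nrm w{2^*}^{\frac8{d-2}}\,\mathsf F[w]-\mathsf G[w]=\int_{\R^d}\Big|\,\Sd\,\nrm w{2^*}^{\frac4{d-2}}\,\nabla w-\nabla(-\Delta)^{-1}w^q\Big|^2dx\,,
\end{equation}
and proved that, for all $d\ge3$,
\begin{equation}\label{DJbounds}
\frac d{d+4}\le\frac{\mathcal C_d}{\Sd}<1\,.
\end{equation}
The lower bound comes from a linearization around $\M$. The upper bound comes with no estimate of the gap. To our knowledge, \eqref{DJbounds} has not been improved since; see the review \cite{Dreview}. Our main result improves both sides.

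\begin{theorem}\label{Thm:Main}
For any $d\ge3$, we have
\[
2^{-2/d}<\frac{\mathcal C_d}{\Sd}\le1-\frac1{50\,(d+3)}\,,
\]
and there is a function $w\in\mathcal D^{1,2}(\R^d)\setminus\M$ for which equality holds in \eqref{Main}. The same statements are true if \eqref{Main} is restricted to nonnegative functions.
\end{theorem}

Since $2^{-2/d}>d/(d+4)$, the constant given by the linearization is never the optimal one. Moreover
\[
\frac1{100\,d}\le1-\frac{\mathcal C_d}{\Sd}<\frac{2\log2}d\quad\forall\,d\ge3\,,
\]
so that the order of the gap in \eqref{DJbounds} is determined. This gap also bounds from below the constant in the stability inequality of G.~Bianchi and H.~Egnell \cite{BE}.

\begin{corollary}\label{Cor:BE}
For any $d\ge3$ and any $w\in\mathcal D^{1,2}(\R^d)$, we have
\[
\mathsf F[w]\ge(\Sd-\mathcal C_d)\inf_{h\in\M}\nrm{\nabla w-\nabla h}2^2\ge\frac{\Sd}{50\,(d+3)}\inf_{h\in\M}\nrm{\nabla w-\nabla h}2^2\,.
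\]
\end{corollary}

A stability constant of the optimal order $\beta/d$ was first obtained by J.~Dolbeault, M.J.~Esteban, A.~Figalli, R.L.~Frank and M.~Loss in \cite{DEFFL}, with a constructive $\beta$ defined through a chain of estimates. See \cite{CLT,ZZ} for extensions, and \cite{Carlen} for the transfer of stability by duality. Corollary~\ref{Cor:BE} shows that one can take $\beta=1/100$; we do not use the result of \cite{DEFFL}. By \eqref{SquareRd}, what we need is a lower bound on the \emph{gradient} of the deficit. Bounds of this type are known near $\M$ from \cite{CFM,DK}. Here they are needed on a neighbourhood whose size does not depend on $d$.

Several ideas are borrowed from earlier papers. From \cite{DEFFL} we take the decomposition of a perturbation according to its size, with the spectral gap applied to the bounded part and Sobolev's inequality to the large part. We replace the truncations used there by a smooth splitting, which reduces the local analysis to one elementary inequality. The passage from local to global estimates by a continuity argument also appears in \cite{DEFFL}, and in \cite{LSW} on the hyperbolic space. We carry it out with Ekeland's principle and the compactness argument of \cite{Struwe}. For the lower bound and the existence of an optimal function, we follow the strategy designed by T.~K\"onig \cite{K1,K2} for the Bianchi-Egnell quotient, which is to prove strict inequalities with respect to the linearized level and to the two-bubble level.

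\medskip In dimension $d=2$, let $d\mu=\mu\,dx$ with $\mu(x)=\frac1\pi\,(1+|x|^2)^{-2}$. For $f\in\mathcal D(\R^2)$ and $v=e^f\mu/\int_{\R^2}e^f\,d\mu$, the deficits in Onofri's inequality \cite{Onofri} and in the logarithmic Hardy-Littlewood-Sobolev inequality are
\begin{align*}
\mathsf F_2[f]&:=\frac1{16\,\pi}\int_{\R^2}|\nabla f|^2\,dx+\int_{\R^2}f\,d\mu-\log\int_{\R^2}e^f\,d\mu\,,\\
\mathsf G_2[f]&:=\int_{\R^2}v\,\log\frac v\mu\,dx-4\,\pi\int_{\R^2}(v-\mu)\,(-\Delta)^{-1}(v-\mu)\,dx\,.
\end{align*}
The question of comparing them was left open in \cite{D}. It was shown in \cite{DJ} that $\mathsf G_2\le\mathsf F_2$, and in \cite{JN} that the best constant $\mathcal C_2$ in $\mathsf G_2\le\mathcal C_2\,\mathsf F_2$ belongs to $[\frac13,1]$. In contrast with Theorem~\ref{Thm:Main}, there is no gap.

\begin{theorem}\label{Thm:Two}
In dimension $d=2$, we have $\mathcal C_2=1$.
\end{theorem}

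\section{Improved Sobolev inequalities}\label{Sec:Sobolev}

In this section we prove Theorem~\ref{Thm:Main} and Corollary~\ref{Cor:BE}. We assume that $d\ge3$ and set
\[
p=2^*=q+1\,,\qquad p'=\frac pq\,,\qquad\theta=p-2=\frac4{d-2}\,.
\]

\subsection{The problem on the sphere}

Integrals and norms $\|\cdot\|_k$ are now taken with respect to the uniform probability measure on $\mathbb S^d$. On $\mathrm H^1=\mathrm H^1(\mathbb S^d)$, define
\[
A:=1-\tfrac4{d\,(d-2)}\,\Delta\,,\quad\langle u,v\rangle:=\int u\,Av\,,\quad\|u\|^2:=\langle u,u\rangle\,,\quad E(u):=\|u\|^2-\|u\|_2^2\,.
\]
Let $\Pi_k$ be the projection onto the spherical harmonics of degree $k$. The corresponding eigenvalue of $A-1$ is $\tau_k=\frac{4\,k\,(k+d-1)}{d\,(d-2)}$. In particular
\begin{equation}\label{Eigen}
\tau_1=\theta\,,\qquad\tau_2=2\,\theta\,\big(1+\tfrac1d\big)\,,\qquad1+\tau_2=q\,\tfrac{d+4}d\,.
\end{equation}

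The stereographic projection gives a linear bijection $w\mapsto u$ from $\mathcal D^{1,2}(\R^d)$ to $\mathrm H^1$. We normalize it so that $\nrm w{2^*}=\|u\|_p$, and keep the notation $\M$ for the image of $\M$. Then $\Sd\,\nrm{\nabla w}2^2=\|u\|^2$ and
\[
\int_{\R^d}w^q\,(-\Delta)^{-1}w^q\,dx=\Sd\,N(u)\quad\mbox{with}\quad N(u):=\int u^q\,A^{-1}u^q=\|A^{-1}u^q\|^2\,.
\]
Sobolev's inequality and its dual read $\|u\|_p\le\|u\|$ and $\|A^{-1}f\|\le\|f\|_{p'}$. For $u\neq0$, let
\[
F(u):=\|u\|^2-\|u\|_p^2\,,\quad G(u):=\|u\|_p^2-\|u\|_p^{-2\theta}N(u)\,,\quad g(u):=u-\|u\|_p^{-\theta}A^{-1}u^q\,.
\]
As $p>2$, the functional $F$ is of class $C^2$ away from $0$, and its gradient is $2\,g$. Expanding the square as in \eqref{SquareRd}, we get
\begin{equation}\label{Square}
\|g(u)\|^2=F(u)-G(u)\quad\mbox{and}\quad\langle g(u),u\rangle=F(u)\,.
\end{equation}
Hence
\begin{equation}\label{Kappa}
\frac{\mathcal C_d}{\Sd}=\sup_{u\notin\M}\frac{G(u)}{F(u)}=1-\kappa_d\quad\mbox{with}\quad\kappa_d:=\inf_{u\notin\M}\frac{\|g(u)\|^2}{F(u)}\,.
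\end{equation}

The conformal group acts on $\mathrm H^1$ and preserves $\|\cdot\|$, $\|\cdot\|_p$, $N$ and $\M$. Let $D(u):=\dist(u,\M)/\|u\|$. We shall use the following classical results.

\smallskip\noindent(a) \emph{Projection onto $\M$} \cite{BE}. If $D(u)<1$, the distance to $\M$ is achieved. After a conformal transformation and a multiplication by a constant, we can then write
\begin{equation}\label{Ortho}
u=1+r\,,\quad\Pi_0\,r=\Pi_1\,r=0\,,\quad\mbox{and}\quad D(u)^2=\frac{\|r\|^2}{1+\|r\|^2}\,.
\end{equation}

\noindent(b) \emph{Concentration-compactness} \cite{Lions,Gerard,BL}. Let $(u_n)$ be bounded in $\mathrm H^1$, with $\liminf\|u_n\|_p>0$. Up to a subsequence and conformal transformations, $u_n$ converges weakly and a.e.\ to some $u\neq0$. With $z_n=u_n-u$, we have
\[
\|u_n\|^2=\|u\|^2+\|z_n\|^2+o(1)\,,\qquad\|u_n\|_p^p=\|u\|_p^p+\|z_n\|_p^p+o(1)\,,
\]
and $u_n^q-u^q-z_n^q\to0$ in $\mathrm L^{p'}$. Since $z_n^q\rightharpoonup0$ in $\mathrm L^{p'}$, it follows that $N(u_n)=N(u)+N(z_n)+o(1)$.

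\smallskip\noindent(c) \emph{Classification} \cite{Trudinger,CGS}. Any nonnegative solution $u\in\mathrm H^1$ of $Au=u^q$ belongs to $\M$.

\smallskip\noindent(d) \emph{Ekeland's principle} \cite{Ekeland}. Let $\Phi\ge0$ be continuous on a closed subset $\Omega$ of $\mathrm H^1$. For any $u\in\Omega$ and $k>0$, there is a $v\in\Omega$ such that $\Phi(v)+k\,\|u-v\|\le\Phi(u)$ and $\Phi(v')\ge\Phi(v)-k\,\|v'-v\|$ for all $v'\in\Omega$.

\subsection{Estimates near the Aubin-Talenti functions}

We start with an elementary inequality. For $s\ge0$, let
\begin{equation}\label{Functions}
z:=1+\frac s2\,,\qquad y:=\sqrt{\tfrac14+36\,s^2}\,,\qquad\beta:=\Big(\frac{1+s}{2+s}\Big)^2,\qquad P:=\frac{24}{(4+s)^2}\,.
\end{equation}

\begin{lemma}\label{Lem:Pointwise}
For any $s\ge0$ and $\theta\in(0,1]$, we have
\[
1+\beta\,(y^\theta-1)+\theta\,\big(1+\tfrac\theta6\big)\,P-\tfrac\theta{50}\ge\big(1+\tfrac54\,\theta\big)\,z^\theta\,.
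\]
\end{lemma}

\begin{proof}
Let $X:=\log(y/z)$. The difference of the two sides, divided by $\theta\,z^\theta$, is
\[
\beta\,\frac{e^{\theta X}-1}\theta-(1-\beta)\,\frac{1-z^{-\theta}}\theta+\big(1+\tfrac\theta6\big)\,z^{-\theta}P-\frac{z^{-\theta}}{50}-\frac54\,.
\]
We use $(e^{\theta X}-1)/\theta\ge X+\frac\theta2\,X_+^2$, $(1-z^{-\theta})/\theta\le\log z$, $z\ge1$, and
\[
\big(1+\tfrac\theta6\big)\,z^{-\theta}\ge\big(\tfrac{6z}7\big)^{-\theta}\ge1-\theta\,\log\tfrac{6z}7\,.
\]
It is then enough to prove the two inequalities
\begin{align}
\beta\,X&\ge(1-\beta)\,\log z-P+1.27\,,\label{First}\\
\tfrac12\,\beta\,X_+^2&\ge P\,\log\tfrac{6z}7\,.\label{Second}
\end{align}
In the variable $\omega=s/(2+s)\in[0,1)$, we have
\[
z=\frac1{1-\omega}\,,\quad\beta=\frac{(1+\omega)^2}4\,,\quad e^X=\sqrt{\tfrac14\,(1-\omega)^2+144\,\omega^2}\,,\quad P=\tfrac32\,(1-\omega)-\tfrac38\,\omega^2\,\varrho\,,
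\]
where $\varrho=4\,(1-\omega)/(2-\omega)^2\in(0,1]$. Since $\sqrt{a^2+b^2}\ge\max\{b,\frac45\,a+\frac35\,b\}$,
\begin{equation}\label{Xbounds}
X\ge\log(12\,\omega)\quad\mbox{and}\quad X\ge\log\big(\tfrac25\,(1+17\,\omega)\big)\,.
\end{equation}

\smallskip\noindent\emph{Proof of \eqref{First}.} The expansion of the logarithm shows that $(1-\omega)\log z\le\omega-\omega^2/2$. Hence $4\,(1-\beta)\log z\le(3+\omega)\,(\omega-\omega^2/2)\le3\,\omega-\omega^2/2$. Together with $P\ge\frac32\,(1-\omega)-\frac38\,\omega^2$, this reduces \eqref{First} to
\[
X\ge R(\omega):=\frac{\omega^2+9\,\omega-0.92}{(1+\omega)^2}\,.
\]
Notice that $R'(\omega)=(10.84-7\,\omega)/(1+\omega)^3>0$ on $[0,1]$ and that $R(0.1)<0$.

On $[0,0.1]$, the derivative of $\log\big(\frac25\,(1+17\,\omega)\big)-R(\omega)$ has the sign of
\[
6.16-126.28\,\omega+170\,\omega^2+17\,\omega^3\,,
\]
which is decreasing on this interval. The minimum is therefore achieved at an endpoint. The values at the endpoints are $\log0.4+0.92>0$ and $\log1.08-R(0.1)>0$.

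On $[0.1,1]$, the derivative of $\log(12\,\omega)-R(\omega)$ has the sign of the convex function
\[
1-7.84\,\omega+10\,\omega^2+\omega^3\,,
\]
which is positive at $0.1$, negative at $0.56$ and positive at $0.6$. The minimum is therefore achieved either at $0.1$, where the value is $\log1.2-R(0.1)>0$, or in $(0.56,0.6)$. In the second case it is at least $\log6.72-R(0.6)>1.905-1.891>0$. By \eqref{Xbounds}, this proves \eqref{First}.

\smallskip\noindent\emph{Proof of \eqref{Second}.} The right hand side is nonpositive if $\omega\le1/7$. Assume that $a:=\omega-1/7>0$. Then
\[
P\,\log\tfrac{6z}7\le\tfrac32\,(1-\omega)\,\big(\tfrac{6z}7-1\big)=\tfrac32\,a\,.
\]
The function $(1+\omega)\log(12\,\omega)$ is concave on $[1/7,1]$. It is larger than $\frac35+5\,a$ at both endpoints, because $\frac87\log\frac{12}7>0.61$ and $2\log12>4.96>\frac35+\frac{30}7$. Thus $\frac12\,\beta\,X_+^2\ge\frac18\,(\frac35+5\,a)^2\ge\frac32\,a$.
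\end{proof}

The next result is the key estimate. Its point is that the radius $1/7$ does not depend on $d$.

\begin{proposition}\label{Prop:Key}
Let $d\ge3$. If $\Pi_0\,r=\Pi_1\,r=0$ and $\|r\|\le1/7$, then
\[
0\le\int r\,\big((1+r)^q-1\big)\le\frac{d+2}{d+3}\,\|r\|^2\,.
\]
\end{proposition}

\begin{proof}
With $s=|r|$, we have pointwise
\[
0\le r\,\big((1+r)^q-1\big)=q\,r^2\int_0^1|1+t\,r|^\theta\,dt\le V\,r^2\,,\qquad V:=q\int_0^1(1+t\,s)^\theta\,dt\,.
\]

\smallskip\noindent\emph{The case $d=3$, $4$, $5$.} Here $\theta>1$, and Minkowski's inequality in $\mathrm L^\theta(0,1)$ gives $V\le(q^{1/\theta}+s)^\theta$. By \eqref{Eigen}, $q\,\|r\|_2^2\le\frac d{d+4}\,\|r\|^2$. Minkowski's inequality with the weight $r^2$ and Sobolev's inequality now show that
\[
\Big(\int V\,r^2\Big)^{1/\theta}\le\big(q\,\|r\|_2^2\big)^{1/\theta}+\|r\|_p^{p/\theta}\le\Big[\big(\tfrac d{d+4}\big)^{1/\theta}+\tfrac17\Big]\,\|r\|^{2/\theta}\,.
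\]
For $d=3$, $4$, $5$, the bracket is less than $0.953$, $0.851$, $0.787$ respectively, while $(\frac{d+2}{d+3})^{1/\theta}$ is larger than $0.955$, $0.925$, $0.904$.

\smallskip\noindent\emph{The case $d\ge6$.} Here $\theta\le1$. We use the notation \eqref{Functions} with $s=|r|$. By Jensen's inequality, $V\le q\,z^\theta$. As $\frac{d+3}{d+2}\,q=1+\frac54\,\theta$, it is enough to prove that
\begin{equation}\label{Goal}
\|r\|^2\ge\big(1+\tfrac54\,\theta\big)\int z^\theta\,r^2\,.
\end{equation}
Define
\[
r_1:=\frac{4\,r}{4+s}\quad\mbox{and}\quad r_2:=\frac{(1+s)\,r}{2+s}\,.
\]
Their derivatives with respect to $r$ are $(1+s/4)^{-2}\le1/z$ and $1-1/(2\,z^2)$. Since $z\ge1$, we have $\frac34\,z^{-2}+(1-\frac12\,z^{-2})^2\le1$, so that
\begin{equation}\label{Split}
E(r)\ge\tfrac34\,E(r_1)+E(r_2)\,.
\end{equation}

We estimate $E(r_1)$ by the spectral gap:
\[
E(r_1)\ge\tau_2\,\|r_1\|_2^2-\tau_2\,\|\Pi_0\,r_1\|_2^2-(\tau_2-\tau_1)\,\|\Pi_1\,r_1\|_2^2\,.
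\]
In the last two terms, $r_1$ can be replaced by $r_1-r$, and
\[
|r_1-r|=\frac{s^2}{4+s}\le\tfrac14\,\min\{s^2,s^{3/2}\}\,.
\]
Hence $\|\Pi_0\,r_1\|_2\le\frac14\,\|r\|_2^2$. A spherical harmonic $Y$ of degree one with $\|Y\|_2=1$ satisfies $\|Y\|_4^4=3\,(d+1)/(d+3)\le3$. By H\"older's inequality,
\[
\|\Pi_1\,r_1\|_2\le3^{1/4}\,\|r_1-r\|_{4/3}\le\tfrac14\,3^{1/4}\,\|r\|_2^{3/2}\,.
\]
For $d\ge6$ we have $\tau_2\le\frac73\,\theta$, $\tau_2-\tau_1\le\frac43\,\theta$, and $\frac1d=\frac\theta{2\theta+4}\ge\frac\theta6$. Using $\|r\|_2\le1/7$ and $\frac1{448}+\frac{\sqrt3}{112}<\frac1{50}$, we obtain
\begin{equation}\label{Part1}
\tfrac34\,E(r_1)\ge\int\Big[\theta\,\big(1+\tfrac\theta6\big)\,P-\tfrac\theta{50}\Big]\,r^2\,.
\end{equation}

We estimate $E(r_2)$ by Sobolev's inequality. First,
\[
\|y\|_p^2=\|y^2\|_{p/2}\le\tfrac14+36\,\|r\|_p^2\le\tfrac14+\tfrac{36}{49}<1\,.
\]
Thus $\int y^\theta\,r_2^2\le\|y\|_p^\theta\,\|r_2\|_p^2\le\|r_2\|^2$, which means that
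\begin{equation}\label{Part2}
E(r_2)\ge\int\beta\,(y^\theta-1)\,r^2\,.
\end{equation}
Inequality \eqref{Goal} follows from \eqref{Split}, \eqref{Part1}, \eqref{Part2} and Lemma~\ref{Lem:Pointwise}.
\end{proof}

\begin{corollary}\label{Cor:Local}
Under the assumptions of Proposition~\ref{Prop:Key}, the function $u=1+r$ satisfies
\[
F(u)\ge\frac{\|r\|^2}{d+3}\quad\mbox{and}\quad\|g(u)\|^2\ge\frac{F(u)}{25\,(d+3)}\,.
\]
\end{corollary}

\begin{proof}
We may assume that $r\neq0$. Since $\int r=0$, we have $\|u\|_p\ge1$ and
\begin{equation}\label{Radial}
\langle g(u),r\rangle=\|r\|^2-\|u\|_p^{-\theta}\int r\,(u^q-1)\ge\frac{\|r\|^2}{d+3}\,.
\end{equation}
The same holds for $t\,r$ with $t\in(0,1)$. Integrating $\frac d{dt}F(1+t\,r)=2\,\langle g(1+t\,r),r\rangle$ from $0$ to $1$ gives the first inequality.

Next, we claim that $u^q\ge1+q\,r-\frac\theta2\,|r|^p$. If $u\ge0$, this follows from convexity. If $-1\le u\le0$, then $u^q\ge u\ge1+q\,r$. If $u\le-1$, then
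\[
u-u^q=|u|\,(|u|^\theta-1)\le\theta\,|u|^q\log|u|\le\tfrac\theta2\,|r|^p\,,
\]
and again $u\ge1+q\,r$. As $\|r\|_p^p\le\|r\|^2$, the claim shows that $\int u^q\ge1-\frac\theta2\,\|r\|^2>0$. We also have $\|u\|_p^{-\theta}\ge(1+\|r\|^2)^{-\theta/2}\ge1-\frac\theta2\,\|r\|^2$. Therefore
\[
\langle g(u),1\rangle=1-\|u\|_p^{-\theta}\int u^q\le\theta\,\|r\|^2\,.
\]
By \eqref{Square}, \eqref{Radial} and $\theta\,(d+3)\le24$, we get
\[
F(u)=\langle g(u),r\rangle+\langle g(u),1\rangle\le25\,\langle g(u),r\rangle\,.
\]
Finally, $\|g(u)\|^2\ge\langle g(u),r\rangle^2/\|r\|^2\ge\langle g(u),r\rangle/(d+3)$ by \eqref{Radial}.
\end{proof}

\subsection{Estimates away from the Aubin-Talenti functions}

In \eqref{Ortho}, the condition $\|r\|\le1/7$ is equivalent to $D(u)^2\le1/50$. We now show that the deficit outside this neighbourhood is bounded from below by the estimate that we have on its boundary.

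\begin{lemma}\label{Lem:Far}
If $D(u)^2\ge1/50$, then $F(u)\ge\delta\,\|u\|^2$ with $\delta:=\frac1{50\,(d+3)}$.
\end{lemma}

\begin{proof}
Let $\Omega:=\{u:\|u\|=1,\ D(u)^2\ge1/50\}$ and assume by contradiction that $m:=\inf_\Omega F<\delta$. By (a) and Corollary~\ref{Cor:Local}, $F\ge\delta$ at the points of $\Omega$ where $D^2=1/50$. Let us apply (d) to a minimizing sequence, with $k=1/n$. We obtain $u_n\in\Omega$ with $F(u_n)\to m$. For $n$ large, $u_n$ is thus an interior point of $\Omega$ in the unit sphere of $\mathrm H^1$. Hence the tangential gradient of $F$ at $u_n$ tends to $0$:
\[
g(u_n)-F(u_n)\,u_n=\|u_n\|_p^2\,\big(u_n-\|u_n\|_p^{-p}\,A^{-1}u_n^q\big)\to0\,.
\]
Here $\|u_n\|_p^2\to1-m$. The functions $v_n:=\|u_n\|_p^{-d/2}\,u_n$ then satisfy
\[
v_n-A^{-1}v_n^q\to0\quad\mbox{and}\quad\|v_n\|^2\to(1-m)^{-d/2}\in[1,2)\,,
\]
because $(1-m)^{d/2}\ge1-\delta\,d/2>1/2$. In particular, $\|v_n\|^2-\|v_n\|_p^p\to0$.

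By (b), we may assume that $v_n\rightharpoonup v\neq0$, and $v$ solves $Av=v^q$. Its positive and negative parts satisfy $\|v_\pm\|^2=\|v_\pm\|_p^p\le\|v_\pm\|^p$, so that each of them either vanishes or has norm at least $1$. Since $\|v\|^2<2$, exactly one of them vanishes. By (c), $v\in\M$. For $z_n=v_n-v$, we deduce from (b) that $\lim\|z_n\|^2<1$ and
\[
\|z_n\|^2=\|z_n\|_p^p+o(1)\le\|z_n\|^p+o(1)\,.
\]
Hence $z_n\to0$ and $D(u_n)=D(v_n)\to0$, a contradiction.
\end{proof}

\subsection{Two bubbles}

Two equal bubbles which do not interact give $G/F=2^{-2/d}$. A weak interaction increases this ratio.

\begin{lemma}\label{Lem:Bubbles}
There is a positive function $u\notin\M$ such that $G(u)>2^{-2/d}\,F(u)$.
\end{lemma}

\begin{proof}
Let $U$ be a conformal image of the constant function $1$, so that $U>0$, $AU=U^q$ and $\|U\|=\|U\|_p=1$. Set $\varepsilon:=\int U=\int U^q$, which tends to $0$ as $U$ concentrates. Take $u=1+U$ and define
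\[
\lambda:=\frac{\|u\|^2}{\|u\|_p^2}\ge1\,,\qquad\nu:=\frac{N(u)}{\|u\|_p^{2q}}\in(0,1]\,,\quad\mbox{so that}\quad\frac{G(u)}{F(u)}=\frac{1-\nu}{\lambda-1}\,.
\]
Below, constants depend only on $d$.

We have $\|u\|^2=2+2\,\varepsilon$ and $Au=u^q-e$, where
\[
0\le e:=u^q-1-U^q\le C\,\max\{1,U\}^{q-1}\min\{1,U\}\,.
\]
As $(q-1)\,p'=p-p'$ and $p'>1$, this implies $e^{p'}\le C\,(U+U^q)$. Hence $\|e\|_{p'}^2\le C\,\varepsilon^{1+2/d}$. It follows that $\|u\|_p^p=\|u\|^2+\int u\,e\to2$ and $\lambda\to2^{2/d}$ as $\varepsilon\to0$.

The squared distance from $u$ to the line spanned by $A^{-1}u^q$ is $\|u\|_p^2\,(\lambda-1/\nu)$, and it is at most $\|A^{-1}e\|^2\le\|e\|_{p'}^2$. Thus $\nu-1/\lambda=\frac\nu\lambda\,(\lambda-1/\nu)\le C\,\varepsilon^{1+2/d}$ and, for $\varepsilon$ small,
\begin{equation}\label{Ratio}
\frac{G(u)}{F(u)}\ge\frac1\lambda-C\,\varepsilon^{1+2/d}\,.
\end{equation}

It remains to estimate $\lambda$. For $x\in[0,1]$, Taylor's formula and $x^p\le x^2$ give
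\[
(1+x)^p-1-x^p-\tfrac p2\,(x+x^q)\ge x\,\Big[\tfrac p2\,(1-x^\theta)+\big(\tfrac{p\,q}2-1\big)\,x\Big]\,.
\]
The bracket is continuous and positive on $[0,1]$. By homogeneity and symmetry, there is an $\eta>0$ such that
\[
(1+U)^p\ge1+U^p+\tfrac p2\,(1+\eta)\,(U+U^q)\,.
\]
Hence $\|u\|_p^p\ge2+p\,(1+\eta)\,\varepsilon$ and $\lambda\le2^{2/d}\,\big(1-\eta\,\varepsilon+O(\varepsilon^2)\big)$. By \eqref{Ratio}, $G(u)/F(u)>2^{-2/d}$ for $\varepsilon$ small enough.
\end{proof}

\subsection{Existence of an optimal function and conclusion}

\begin{lemma}\label{Lem:TwoPoint}
If $t\in(0,1)$, $m_1,m_2\ge0$ and $m_1+m_2=1$, then
\[
1-m_1^{1+t}-m_2^{1+t}\le2^{-t}\,\big(m_1^{1-t}+m_2^{1-t}-1\big)\,.
\]
\end{lemma}

\begin{proof}
We may assume that $0<m_1\le m_2$. The right hand side minus the left hand side is equal to
\[
m_1\,(1-m_1^t)\,\big((2\,m_1)^{-t}-1\big)-m_2\,(1-m_2^t)\,\big(1-(2\,m_2)^{-t}\big)\,,
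\]
where all factors are nonnegative. We have $(2\,m_1)^{-t}+(2\,m_2)^{-t}\ge2\,(4\,m_1m_2)^{-t/2}\ge2$. Moreover, $m_1\,(1-m_1^t)-m_2\,(1-m_2^t)$ is nonnegative, because it is a concave function of $m_1\in[0,1/2]$ which vanishes at both endpoints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
\emph{The bounds.} Let $u\notin\M$. If $D(u)^2\le1/50$, then $\|g(u)\|^2\ge2\,\delta\,F(u)$ by (a) and Corollary~\ref{Cor:Local}. Otherwise, by \eqref{Square} and Lemma~\ref{Lem:Far},
\[
\|g(u)\|^2\ge\frac{\langle g(u),u\rangle^2}{\|u\|^2}=\frac{F(u)^2}{\|u\|^2}\ge\delta\,F(u)\,.
\]
Hence $\kappa_d\ge\delta$, which is the upper bound by \eqref{Kappa}. The lower bound is Lemma~\ref{Lem:Bubbles}.

\smallskip\noindent\emph{Existence.} Let $c:=\mathcal C_d/\Sd$ and $t:=2/d$. Consider a sequence with $\|u_n\|_p=1$ and $G(u_n)/F(u_n)\to c$. The above Cauchy-Schwarz inequality and \eqref{Square} give $G(u_n)/F(u_n)\le\|u_n\|^{-2}$. So $(u_n)$ is bounded, and $c\,F(u_n)-G(u_n)\to0$, that is,
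\begin{equation}\label{Limit}
c\,\|u_n\|^2+N(u_n)\to1+c\,.
\end{equation}

We first show that $\liminf F(u_n)>0$. If not, by Lemma~\ref{Lem:Far} and Corollary~\ref{Cor:Local}, a subsequence can be brought to the form $1+r_n$ of \eqref{Ortho} with $r_n\to0$. With $\mathcal L:=1-q\,A^{-1}$, Taylor's formula gives
\[
g(1+r_n)=\mathcal L\,r_n+o(\|r_n\|)\quad\mbox{and}\quad F(1+r_n)=\langle r_n,\mathcal L\,r_n\rangle+o(\|r_n\|^2)\,.
\]
By \eqref{Eigen}, $\mathcal L\ge\frac4{d+4}$ on the spherical harmonics of degree at least two. Thus $1-c\ge\frac4{d+4}$, which contradicts $c>2^{-2/d}>\frac d{d+4}$.

Next, let $v\in\mathrm H^1$ with $m:=\|v\|_p^p\le1$. The inequality $G(v)\le c\,F(v)$ reads $N(v)\ge(1+c)\,m^{1+t}-c\,m^{2t}\,\|v\|^2$. Since $\|v\|^2\ge m^{1-t}$, it implies
\begin{equation}\label{Piece}
c\,\|v\|^2+N(v)\ge m^{1+t}+c\,m^{1-t}\,.
\end{equation}
Let $u\neq0$ and $z_n$ be given by (b), and set $m_1:=\|u\|_p^p>0$ and $m_2:=1-m_1$. We apply \eqref{Piece} to $u$ and to $z_n$ and deduce from \eqref{Limit} that
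\[
c\,\big(m_1^{1-t}+m_2^{1-t}-1\big)\le1-m_1^{1+t}-m_2^{1+t}\,.
\]
As $c>2^{-t}$, Lemma~\ref{Lem:TwoPoint} forces $m_1^{1-t}+m_2^{1-t}=1$, hence $m_1=1$. Then $c\,\|u\|^2+N(u)\ge1+c$ by \eqref{Piece}, and \eqref{Limit} shows that $z_n\to0$ in $\mathrm H^1$. Therefore $F(u)>0$ and $G(u)=c\,F(u)$.

\smallskip\noindent\emph{Nonnegative functions.} The two bounds are unchanged, since the function in Lemma~\ref{Lem:Bubbles} is positive. In the existence proof, we now have $u\ge0$ and $0\le(z_n)_-\le u$. By dominated convergence, $(z_n)_-\to0$ in $\mathrm L^p$. As $\|(z_n)_+\|\le\|z_n\|$, it is enough to apply \eqref{Piece} to $(z_n)_+$ instead of $z_n$.
\end{proof}

The corollary follows from the classical principle that a gradient inequality implies quadratic growth; compare with \cite{OV}.

\begin{proof}[Proof of Corollary~\ref{Cor:BE}]
We have to prove that $F(u)\ge\kappa_d\,\dist(u,\M)^2$. Outside $\M$, the function $\Phi=\sqrt F$ is differentiable, and its gradient has norm $\|g\|/\sqrt F\ge\sqrt{\kappa_d}$. Assume that $\Phi(u)<k\,\dist(u,\M)$ for some $k<\sqrt{\kappa_d}$, and let $v$ be given by (d) with $\Omega=\mathrm H^1$. Then $\|u-v\|<\dist(u,\M)$, so $v\notin\M$. But the gradient of $\Phi$ at $v$ has norm at most $k$, a contradiction.
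\end{proof}

\section{The two-dimensional case}\label{Sec:Two}

The inequality $\mathcal C_2\le1$ of \cite{DJ,JN} is a consequence of the identity
\begin{equation}\label{Square2}
\mathsf F_2[f]-\mathsf G_2[f]=\frac1{16\,\pi}\int_{\R^2}|\nabla f-8\,\pi\,\nabla\phi|^2\,dx\,,\qquad\phi:=(-\Delta)^{-1}(v-\mu)\,,
\end{equation}
which is checked by expanding the square. We are going to construct functions for which $\mathsf F_2$ is much larger than this square. They consist of two bubbles joined by a long cylinder of small mass.

\begin{proof}[Proof of Theorem~\ref{Thm:Two}]
Consider radial functions, written in the variable $t=\log|x|$. The measure $d\mu$ becomes $dt/(2\cosh^2t)$. Given a positive and even probability density $h$ on $\R$, let
\[
f:=\log\big(2\,h\,\cosh^2t\big)\quad\mbox{and}\quad M(t):=\int_0^th(\tau)\,d\tau\,.
\]
Then $\int_{\R^2}e^f\,d\mu=1$, $f'=h'/h+2\tanh t$ and $-2\,\pi\,\phi'=M-\frac12\tanh t$. By \eqref{Square2},
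\[
\mathsf F_2[f]=\frac18\int_\R|f'|^2\,dt+\int_{\R^2}f\,d\mu\,,\qquad\mathsf F_2[f]-\mathsf G_2[f]=\frac18\int_\R\Big(\frac{h'}h+4\,M\Big)^2dt\,.
\]
For $L$ large and $T:=L-\log L$, we choose
\[
h(t)=\frac1{Z\,L^2}\quad\mbox{if }|t|\le T\,,\qquad h(t)=\frac1Z\,e^{-2\,|\,|t|-L\,|}\quad\mbox{if }|t|\ge T\,.
\]
This function is continuous, and the normalization constant is $Z=2+O(1/L)\in[1,3]$. The function $f$ is Lipschitz on $\R^2$ and is equal to a constant plus $2\log(1+|x|^{-2})$ for $|x|$ large. Both deficits are unchanged if a constant is added to $f$. After subtracting this constant, $f$ is a uniform limit of functions of $\mathcal D(\R^2)$ whose gradients converge in $\mathrm L^2$. It can therefore be used as a test function for $\mathcal C_2$.

The quantity $|h'/h+4\,M|$ is at most $4/L$ if $|t|<T$, at most $4$ if $T<|t|<L$, and equal to $2\,h$ if $|t|>L$. Hence
\[
\mathsf F_2[f]-\mathsf G_2[f]\le4\log L+O(1)\,.
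\]
On the other hand, $f'=2\tanh t$ on $(-T,T)$ and $e^f\ge2/(3\,L^2)$ everywhere, so that
\[
\mathsf F_2[f]\ge T-\tanh T-\log\tfrac{3\,L^2}2\ge L-3\log L-2\,.
\]
Thus $\mathsf G_2[f]/\mathsf F_2[f]\to1$ as $L\to\infty$.
\end{proof}

\section{Concluding remarks}\label{Sec:Conclusion}

By \eqref{Kappa}, the improved inequality \eqref{Main} is equivalent to a global inequality of \L{}ojasiewicz type, $\|g(u)\|^2\ge\kappa_d\,F(u)$. The Hardy-Littlewood-Sobolev deficit is only a weak measure of the distance to $\M$. Still, any gain over the constant $\Sd$ in \eqref{Main} is a stability result in the strong norm, with the same constant, as Corollary~\ref{Cor:BE} shows.

We have not determined the value of $\mathcal C_d$ for $d\ge3$. Theorem~\ref{Thm:Main} rules out the two natural candidates, $\frac d{d+4}\,\Sd$ and $2^{-2/d}\,\Sd$, and shows that the constant is given by a function which is not an Aubin-Talenti function. We do not know whether this function is radial up to a conformal transformation. The factor $50$ comes from the radius $1/7$ in Proposition~\ref{Prop:Key}, and there is no reason for it to be optimal. As $d\to\infty$, the limit points of $d\,\kappa_d$ lie in $[\frac1{50},2\log2]$. Whether this sequence converges is an open question.

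\end{document}
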